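\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\calclayout
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[1]

\newcommand{\bb}{\boldsymbol}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ad}{ad}

\title{All Ohno-type identities for multiple harmonic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

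\begin{abstract}
We attach an Ohno-type identity for multiple harmonic ($q$-)sums to every formal series of cyclic words in two letters. The identity of Seki and Yamamoto comes from one particular series in a single letter. We prove that there are no other Ohno-type identities. Modulo primes, the new identities reduce the $2^{k-1}$ finite multiple zeta-star values of weight $k$ to $O(2^kk^{-1/2})$ generators. This order is sharp on average, while the Ohno-type relations of Hirose, Imatomi, Murahara and Saito leave on average a proportion of order at least $k^{-1/4}$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a real number $0<q\le 1$ and put $[m]:=(1-q^m)/(1-q)$, which means $m$ when $q=1$. An index is a non-empty tuple $\bb{k}=(k_1,\dots,k_r)$ of positive integers; its weight is $k_1+\dots+k_r$ and its depth is $r$. Its Hoffman dual $\bb{k}^\vee$ is obtained by writing each $k_i$ as $1+\dots+1$ and interchanging commas and plus signs. With $\binom{N}{m}_q$ the $q$-binomial coefficient, let
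\begin{align*}
H_N^\star(\bb{k};q)&:=\sum_{1\le m_1\le\dots\le m_r\le N}(-1)^{m_r-1}q^{\frac{m_r(m_r+1)}2}\binom{N}{m_r}_q\prod_{i=1}^r\frac{q^{(k_i-1)m_i}}{[m_i]^{k_i}},\\
Q_N(\bb{k};x)&:=\sum_{1\le m_1\le\dots\le m_r\le N}\prod_{i=1}^r\frac{q^{m_i}}{([m_i]-q^{m_i}x)[m_i]^{k_i-1}}\in\R[[x]].
\end{align*}
The duality
\begin{equation}\label{eq:HB}
H_N^\star(\bb{k};q)=Q_N(\bb{k}^\vee;0)
\end{equation}
is due to Hoffman \cite{H} for $q=1$ and to Bradley \cite{B} for $q<1$. Its simplest case goes back to Euler.

Ohno \cite{O} deformed the duality of multiple zeta values by a parameter. Analogous congruences were found by Oyama \cite{Oy} and by Hirose, Imatomi, Murahara and Saito \cite{HIMS}. Seki and Yamamoto \cite[Theorem 2.1]{SY} then obtained an exact deformation of \eqref{eq:HB}:
\begin{equation}\label{eq:SY}
\sum_{\bb{e}\in\mathbb{Z}_{\ge0}^r}b(\bb{k};\bb{e})H_N^\star(\bb{k}+\bb{e};q)\,x^{e_1+\dots+e_r}
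=Q_N(\bb{k}^\vee;x)\prod_{h=1}^N\Bigl(1-\frac{q^hx}{[h]}\Bigr)^{-1}.
\end{equation}
Here $b(\bb{k};\bb{e}):=\prod_i\binom{k_i+e_i+\delta_{i1}+\delta_{ir}-2}{e_i}$. Dualities and their consequences have since been carried to other sums and other moduli; see for example \cite{OSS,TT,S}.

Here we keep the sums fixed and ask for all their deformations. On each side of \eqref{eq:SY} the index is deformed by a substitution of letters, and the two sides are linked by a factor independent of $\bb{k}$. We allow this factor to be a triangular matrix. We construct such an identity for every formal series of cyclic words in two letters (Theorem \ref{MT1}), and show that the list is complete for every $q$ (Theorem \ref{MT2}). There are about $2^d/d$ cyclic words of length $d$, and \eqref{eq:SY} uses one of them. We then measure how much the larger family gains for finite multiple zeta values (Theorem \ref{MT3}).

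Several ingredients have a history. The passage between Ohno's relation and derivations is due to Ihara, Kaneko and Zagier \cite{IKZ}; for finite and $q$-analogs see \cite{M1,MO,T}. The denominator of our matrix is the one in the proof of the cyclic sum formula by Hoffman and Ohno \cite{HO}. Common generalizations of that formula and the derivation relation for multiple zeta values go back to Hirose, Murahara and Murakami \cite{HMM}; see also \cite{M2}, and the recent generalization of the cyclic sum formula for iterated integrals in \cite{Sand}. Our derivations are modeled on the Hamiltonian derivations of noncommutative Poisson geometry \cite{VdB}. At $q=1$ they lead to the transpose of the graded Turaev coaction \cite{Sch,Mas}, whose effect on the KZ associator was computed by Alekseev, Naef and Ren \cite{ANR}; see also \cite{KM} on Kashiwara--Vergne relations. We therefore claim no novelty for the limit $N\to\infty$. Our contributions are the exact identities at finite $N$, their completeness, and the count of relations.

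\section{Main Results}
\subsection{Ohno-type identities attached to cyclic words}
Let $\frH:=\R\langle X,Y\rangle$, and put
\[
U:=Y-(1-q),\qquad Z:=X-U,\qquad y_n:=\frac1{[n]},\qquad u_n:=\frac{q^n}{[n]}=y_n-(1-q).
\]
We define a representation $\rho$ of $\frH$ on sequences $(\phi(n))_{n\ge1}$ by
\[
(\rho(X)\phi)(n):=\sum_{m=1}^nu_m\phi(m),\qquad(\rho(Y)\phi)(n):=y_n\phi(n),
\]
and view $\rho(w)$ as a lower triangular matrix. Let $\one_{>m}$ be the indicator of the integers greater than $m$, and $\one:=\one_{>0}$. Set
\[
z_{m,n}(w):=(\rho(w)\one_{>m})(n),\qquad z_n(w):=z_{0,n}(w),\qquad z(w):=\rho(w)\one .
\]
The words $w_{\bb{k}}:=XY^{k_r-1}\cdots XY^{k_1-1}$ form a basis of $X\frH$, and
\[
z_{m,n}(w_{\bb{k}})=\sum_{m<m_1\le\dots\le m_r\le n}\frac{q^{m_1+\dots+m_r}}{[m_1]^{k_1}\cdots[m_r]^{k_r}}.
\]
If $w_{\bb{k}}=Xw$, then $w_{\bb{k}^\vee}=Xw^\vee$, where $\vee$ interchanges $X$ and $Y$. Let $\widehat w_{\bb{k}}\in\frH[[x]]$ be obtained from $w_{\bb{k}}$ by replacing every $X$ with $X(1-xU)^{-1}$. Then $z_N(\widehat w_{\bb{k}})=Q_N(\bb{k};x)$.

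\begin{definition}
A \emph{necklace} $\nu$ is a class of non-empty words in $X,Y$ under rotation. Let $f_\nu$ and $g_\nu$ be the sums of the words in $\nu$ beginning with $X$ and with $Y$, respectively. The \emph{basic pairs} are $(1,0)$, $(0,1)$ and all $(f_\nu,g_\nu)$. We write $\calC$ for their real span, and identify $\nu$ with $(f_\nu,g_\nu)$.

For $\alpha=(f,g)\in\calC$, define a derivation $\partial_\alpha$ and a linear map $D_\alpha$ of $\frH$ by
\[
\partial_\alpha(X):=-XgZ,\qquad\partial_\alpha(Y):=YfZ,\qquad D_\alpha(w):=\partial_\alpha(w)-w(Xg+Yf).
\]
The \emph{connector} of $\alpha$ is the lower triangular matrix given by
\[
K_\alpha(n,m):=\frac{z_{m,n}(f)}{[n-m]}\quad(m<n),\qquad K_\alpha(n,n):=-\sum_{j=1}^n(Yf+Ug)\big|_{X=u_j,\,Y=y_j}.
\]
\end{definition}

These definitions extend linearly to $\alpha\in x\calC[[x]]$. For such $\alpha$ we put $R_\alpha:=\exp(K_\alpha)$. Since $D_\alpha$ preserves $X\frH[[x]]$, we can define $b_\alpha(\bb{k};\bb{l})\in\R[[x]]$ by
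\[
\exp(D_\alpha)(\widehat w_{\bb{k}^\vee})=\sum_{\bb{l}}b_\alpha(\bb{k};\bb{l})\,w_{\bb{l}^\vee}.
\]
Each power of $x$ involves only finitely many indices $\bb{l}$.

\begin{theorem}\label{MT1}
For every $\alpha\in\calC$, $w\in\frH$ and $N\ge1$,
\begin{equation}\label{eq:first}
z_N(D_\alpha w)=\sum_{n=1}^NK_\alpha(N,n)z_n(w).
\end{equation}
For every $\alpha\in x\calC[[x]]$, every index $\bb{k}$ and $N\ge1$,
\begin{equation}\label{eq:main}
\sum_{\bb{l}}b_\alpha(\bb{k};\bb{l})H_N^\star(\bb{l};q)=\sum_{n=1}^NR_\alpha(N,n)Q_n(\bb{k}^\vee;x).
\end{equation}
For $\alpha_0:=\bigl(0,-\sum_{j\ge1}x^jU^{j-1}/j\bigr)$, the identity \eqref{eq:main} is \eqref{eq:SY}.
\end{theorem}

Thus \eqref{eq:SY} involves only the powers of $Y$. The first necklace with both letters is $XY$. For this necklace, $w=X$ and $q=1$, the identities \eqref{eq:first} and \eqref{eq:HB} give
\[
H_N^\star(3,1;1)+H_N^\star(2,2;1)=2\sum_{m,n=1}^N\frac1{mn^3}-\sum_{1\le m\le n<l\le N}\frac1{m(N-n)l^2}.
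\]

\subsection{Completeness}
\begin{definition}
An \emph{Ohno operator} is a map $\calO\colon X\frH\to\frH[[x]]$ of the form $\calO(Xw)=\lambda\,\sigma(w)\,\beta$, where $\sigma\colon\frH\to\frH[[x]]$ is an algebra homomorphism, $\lambda,\beta\in\frH[[x]]$, and $\sigma\equiv\mathrm{id}$, $\lambda\equiv X$, $\beta\equiv1$ modulo $x$. An \emph{Ohno-type identity} consists of two Ohno operators $\calO,\calO'$ and a lower triangular matrix $R$ over $\R[[x]]$ such that
\begin{equation}\label{eq:general}
z_N(\calO w_{\bb{k}})=\sum_{n=1}^NR(N,n)z_n(\calO'w_{\bb{k}})\qquad\text{for all $\bb{k}$ and $N$.}
\end{equation}
\end{definition}

Nothing is assumed about the entries of $R$. By \eqref{eq:HB}, either side may also be written with the sums $H^\star$. Since $\exp(D_\alpha)(w)=\exp(\partial_\alpha)(w)\exp(D_\alpha)(1)$, the identity \eqref{eq:main} is of this type.

\begin{theorem}\label{MT2}
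Let $\calO$ and $\calO'$ have data $(\lambda,\sigma,\beta)$ and $(\lambda',\sigma',\beta')$. Then \eqref{eq:general} holds if and only if there are $\alpha\in x\calC[[x]]$ and $\gamma\in1+x\frH[[x]]$ such that
\[
\sigma(w)\beta=\gamma\exp(D_\alpha)\bigl(\sigma'(w)\beta'\bigr)\quad(w\in\frH),\qquad R=\rho(\lambda\gamma)R_\alpha\,\rho(\lambda')^{-1}.
\]
The pair $(\alpha,\gamma)$ is unique.
\end{theorem}

The identities with $\alpha=0$ are tautologies, as they only say that $\rho$ is multiplicative. Up to these, Ohno-type identities are parametrized exactly by $x\calC[[x]]$.

\subsection{Relations among finite multiple zeta values}
Now let $q=1$. Put $\calA_n:=(\prod_p\mathbb{Z}/p^n\mathbb{Z})/(\bigoplus_p\mathbb{Z}/p^n\mathbb{Z})$, where $p$ runs over the primes, and $\bb{p}:=(p)_p\in\calA_n$. For $w\in\mathbb{Q}\langle X,Y\rangle$ let $\zeta_{\calA_n}^\star(w):=(z_{p-1}(w))_p\in\calA_n$. Thus $\zeta_{\calA_n}^\star(\bb{k}):=\zeta_{\calA_n}^\star(w_{\bb{k}})$ is the $\calA_n$-finite multiple zeta-star value.

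\begin{corollary}\label{cor}
Let $\alpha=(f,g)$ be a basic pair, where $f+g$ is a sum of $c$ words of length $d$. For all $n\ge1$ and $w\in\mathbb{Q}\langle X,Y\rangle$,
\[
\zeta_{\calA_n}^\star(D_\alpha(Xw))+\sum_{i=0}^{n-1}\zeta_{\calA_n}^\star(fXY^iZw)\bb{p}^i=-c\,\zeta_{\calA_n}^\star(XY^d)\,\zeta_{\calA_n}^\star(Xw).
\]
\end{corollary}

Define $L_\alpha$ by $XL_\alpha(w):=D_\alpha(Xw)+fXZw$. Since $\zeta_{\calA_1}^\star(XY^d)=0$, the corollary and \eqref{eq:HB} give
\begin{equation}\label{eq:new}
\zeta_{\calA_1}^\star(XL_\alpha(w))=0,\qquad\zeta_{\calA_1}^\star(X(w+w^\vee))=0 .
\end{equation}
In the same way, \eqref{eq:SY} gives the relations of \cite{HIMS}:
\begin{equation}\label{eq:HIMS}
\sum_{\bb{e}}b(\bb{k};\bb{e})\zeta_{\calA_1}^\star(\bb{k}+\bb{e})+\sum_{\bb{e}'}\zeta_{\calA_1}^\star(\bb{k}^\vee+\bb{e}')=0,
\end{equation}
where $\bb{e}$ and $\bb{e}'$ run over the tuples of non-negative integers with a given sum $e\ge0$. In the vector space whose basis is the $2^{k-1}$ indices of weight $k$, let $d_k$ be the codimension of the span of the relations \eqref{eq:new}, and $d_k'$ that of the relations \eqref{eq:HIMS}. Both families include Hoffman's duality.

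\begin{theorem}\label{MT3}
We have $d_k\le d_k'$. There are constants $C_1,C_2>0$ such that, for all $k$ and all large $M$,
\[
\frac{d_k}{2^k}\le\frac{C_1}{k^{1/2}},\qquad
\frac1M\sum_{k\le M}\frac{d_k}{2^k}\ge\frac{C_2}{M^{1/2}},\qquad
\frac1M\sum_{k\le M}\frac{d'_k}{2^k}\ge\frac{C_2}{M^{1/4}}.
\]
\end{theorem}

So the exponent $1/2$ is optimal, and $d_k'$ is not $O(d_k)$. We prove the lower bounds only on average, and we do not determine the true order of $d_k'$. The comparison is within Ohno-type relations; we do not assert that \eqref{eq:new} is independent of other known families, such as the double shuffle relations.

The three theorems are proved in \S\ref{sec:1}, \S\ref{sec:2} and \S\ref{sec:3}.

\section{The proof of Theorem \ref{MT1}}\label{sec:1}
From now on we omit $\rho$ in identities of matrices. Let $T$ be the shift: $(T\phi)(n):=\phi(n-1)$ and $(T\phi)(1):=0$. With $\Sigma:=(1-T)^{-1}$ we have $X=\Sigma U$ and $Z=T\Sigma U$. We also note that
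\begin{equation}\label{eq:y}
y_m-y_n=u_m-u_n=[n-m]u_my_n.
\end{equation}
Fix $\alpha=(f,g)\in\calC$, and write $K:=K_\alpha$ and $G:=Yf+Ug$. We use the auxiliary values $K(n,0):=y_nz_n(f)$ for $n\ge1$ and $K(0,0):=0$, which are not part of the matrix $K$.

\begin{lemma}\label{lem:diff}
For $1\le m\le n$ we have $K(n-1,m-1)-K(n,m)=G(n,m)$.
\end{lemma}
\begin{proof}
For $m=n$ this is the definition. For $m<n$ we must show
\begin{equation}\label{eq:diff}
z_{m-1,n-1}(f)-z_{m,n}(f)=[n-m]\,G(n,m).
\end{equation}
Both sides vanish for $(1,0)$ and for $(0,Y^j)$, $j\ge0$. Any other basic pair is proportional to one of the form
\[
f=\sum_{\bb{l}}w_{\bb{l}'}XY^{l_1-1},\qquad g=\sum_{\bb{l}}\sum_{i=1}^{l_1-1}Y^iw_{\bb{l}'}XY^{l_1-1-i}.
\]
Here $\bb{l}=(l_1,\dots,l_s)$ runs over the $s$ cyclic shifts of a fixed index, $\bb{l}':=(l_2,\dots,l_s)$, and $w_\varnothing:=1$. Compare both terms on the left of \eqref{eq:diff} with $z_{m-1,n}(f)$. The first lacks the summands with $m_s=n$, and the second lacks those with $m_1=m$. After one cyclic shift in the former, the left side becomes
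\[
\sum_{\bb{l}}\bigl(u_my_m^{l_1-1}-u_ny_n^{l_1-1}\bigr)z_{m-1,n}(w_{\bb{l}'}).
\]
The $(n,m)$ entry of $Y^iw_{\bb{l}'}XY^j$ is $y_n^iz_{m-1,n}(w_{\bb{l}'})u_my_m^j$. Hence \eqref{eq:diff} follows from
\begin{align*}
[n-m]u_m\Bigl(y_ny_m^{l-1}+u_n\sum_{i=1}^{l-1}y_n^iy_m^{l-1-i}\Bigr)
&=(u_m-u_n)y_m^{l-1}+u_n(y_m^{l-1}-y_n^{l-1})\\
&=u_my_m^{l-1}-u_ny_n^{l-1},
\end{align*}
where we used \eqref{eq:y}.
\end{proof}

The next proposition plays the role of the transport relations in \cite{SY}.

\begin{proposition}\label{prop:transport}
We have $[K,w]=\partial_\alpha(w)$ for all $w\in\frH$, and $K\one=-(Xg+Yf)\one$.
\end{proposition}
\begin{proof}
For $m<n$, the $(n,m)$ entry of $[K,Y]$ is $K(n,m)(y_m-y_n)=y_nz_{m,n}(f)u_m$. This is the entry of $YfZ$, and both matrices have zero diagonal. Thus $[K,U]=[K,Y]=YfZ$. Lemma \ref{lem:diff} for $m\ge2$ says that $TK-KT=GT$. Hence $[K,\Sigma]=-\Sigma GT\Sigma$, and
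\[
[K,X]=-\Sigma GT\Sigma U+\Sigma YfZ=-\Sigma UgZ=-XgZ.
\]
The first claim follows by the Leibniz rule.

Put $\kappa_n:=\sum_{m=0}^nK(n,m)$. Summing Lemma \ref{lem:diff} over $m$ gives
\[
\kappa_{n-1}-\kappa_n+y_nz_n(f)=y_nz_n(f)+u_nz_n(g).
\]
Therefore $\kappa_n=-z_n(Xg)$, and $(K\one)(n)=\kappa_n-K(n,0)=-z_n(Xg+Yf)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT1}]
By the proposition, $Kw\one=[K,w]\one+wK\one=D_\alpha(w)\one$. This is \eqref{eq:first}. Iterating it, we obtain
\begin{equation}\label{eq:exp}
z\circ\exp(D_\alpha)=R_\alpha\circ z\qquad(\alpha\in x\calC[[x]]).
\end{equation}
Applying this to $\widehat w_{\bb{k}^\vee}$ and using \eqref{eq:HB} gives \eqref{eq:main}.

The matrix $R:=R_{\alpha_0}$ is diagonal, with entries $\prod_{h\le n}(1-xu_h)^{-1}$. So the right sides of \eqref{eq:main} and \eqref{eq:SY} agree. Moreover $R$ commutes with $Y$, $R\one=(1-xX)^{-1}\one$, and $RTR^{-1}=(1-xU)^{-1}T$. The last equality gives
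\[
RX(1-xU)^{-1}R^{-1}=(1-xU-T)^{-1}U=X(1-xX)^{-1}.
\]
The map $z$ is injective by Lemma \ref{lem:indep} below. Hence \eqref{eq:exp} shows that $\exp(D_{\alpha_0})(\widehat w_{\bb{k}^\vee})$ is obtained from
\[
w_{\bb{k}^\vee}=X\cdot X^{k_r-1}YX^{k_{r-1}-1}Y\cdots YX^{k_1-1}
\]
by substituting $X(1-xX)^{-1}$ for $X$ and then multiplying by $(1-xX)^{-1}$ on the right. The run of $X$'s belonging to $k_i$ is thereby multiplied by $(1-xX)^{-(k_i-1+\delta_{i1}+\delta_{ir})}$. The binomial series now gives the left side of \eqref{eq:SY}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply \eqref{eq:first} to $Xw$ with $N=p-1$. We have $K(N,N)=-c\,z_N(XY^d)$. Since $Z=TX$, the other terms on the right add up to
\[
\sum_{j=1}^{p-1}\frac{z_{j-1,N}(f)\,z_j(Zw)}{p-j}=-\sum_{i\ge0}p^i\sum_{j=1}^{p-1}\frac{z_{j-1,N}(f)\,z_j(Zw)}{j^{i+1}}=-\sum_{i\ge0}p^iz_N(fXY^iZw).
\]
The series converge $p$-adically, and we reduce modulo $p^n$.
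\end{proof}

\section{The proof of Theorem \ref{MT2}}\label{sec:2}
\subsection{Auxiliary facts}
In this section the empty index is allowed. Put
\[
S_{m,n}(\bb{k}):=\sum_{m<m_1<\dots<m_r<n}u_{m_1}^{k_1}\cdots u_{m_r}^{k_r},\qquad S_{m,n}(\varnothing):=1.
\]
The algebra $\frH$ is free on $U$ and $Z$, and
\begin{equation}\label{eq:strict}
z_{m,n}(U^jZU^{k_r-1}\cdots ZU^{k_1-1})=u_n^jS_{m,n}(\bb{k})\qquad(m<n).
\end{equation}
Call a function of $n$ \emph{rational} if it is a rational function of $t=[n]$. For instance, $u_n=1/t-(1-q)$ and $[n+1]=1+qt$. The following lemma is a standard argument of difference algebra.

\begin{lemma}\label{lem:indep}
Fix $m\ge0$. The functions $n\mapsto S_{m,n}(\bb{k})$, considered for large $n$, are linearly independent over the rational functions. In particular, $z$ and $\rho$ are injective.
\end{lemma}
\begin{proof}
Suppose that $\sum c_{\bb{k}}(n)S_{m,n}(\bb{k})=0$ is a non-trivial relation. Choose it with the smallest maximal depth $d$, and then with the fewest terms of depth $d$. Then $d\ge1$, and we may assume that one coefficient of depth $d$ is $1$. Subtracting the relation at $n$ from that at $n+1$ gives a relation with coefficients
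\[
c_{\bb{k}}(n+1)-c_{\bb{k}}(n)+\sum_{j\ge1}c_{(\bb{k},j)}(n+1)u_n^j.
\]
By minimality they all vanish. So the coefficients of depth $d$ are constant, and for some $\bb{k}$ of depth $d-1$ the function $c_{\bb{k}}(n+1)-c_{\bb{k}}(n)$ is a non-constant polynomial in $u_n$. It therefore has exactly one pole among the points $t=[i]$, $i\in\mathbb{Z}$. This forces $c_{\bb{k}}$ to have poles among these points. If the first is $[i_0]$ and the last is $[i_1]$, then the difference has poles at both $[i_0-1]$ and $[i_1]$, a contradiction. The last assertion follows from \eqref{eq:strict}.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $v\in\frH$. If $\ad v$ preserves $X\frH$ and $Y\frH$, or if it preserves $\frH X$ and $\frH Y$, then $v\in\R$.
\end{lemma}
\begin{proof}
In the first case $vX\in X\frH$ and $vY\in Y\frH$, so $v\in(\R+X\frH)\cap(\R+Y\frH)=\R$. The second case is symmetric.
\end{proof}

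\subsection{Classification of connectors}
\begin{proposition}\label{prop:class}
Let $K$ be a real lower triangular matrix with $[K,X],[K,Y]\in\rho(\frH)$. Then $K=K_\alpha+\rho(v)$ for a unique $(\alpha,v)\in\calC\times\frH$.
\end{proposition}
\begin{proof}
If $K_\alpha+\rho(v)=0$, then $\partial_\alpha=-\ad v$. Lemma \ref{lem:inner} gives $v\in\R$, so $\alpha=0$ and $v=0$. This proves uniqueness. For existence, note that subtracting any $K_\alpha$ or $\rho(v)$ from $K$ preserves the hypothesis.

\emph{Step 1: normalization.} Modulo commutators $[v,U]$, every monomial in $U,Z$ that contains $Z$ is congruent to one ending in $Z$. So we may assume that $[K,U]=P(U)+FZ$ with a polynomial $P$ and $F\in\frH$. The diagonal entries show that $P=0$. Write $F=\sum_{\bb{k}}F_{\bb{k}}(U)ZU^{k_r-1}\cdots ZU^{k_1-1}$, and put $r_{\bb{k}}(n):=[n]F_{\bb{k}}(u_n)$, a Laurent polynomial in $[n]$. By \eqref{eq:y} and \eqref{eq:strict},
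\begin{equation}\label{eq:K}
K(n,m)=\frac1{[n-m]}\sum_{\bb{k}}r_{\bb{k}}(n)S_{m,n}(\bb{k})\qquad(m<n).
\end{equation}

\emph{Step 2: the residue at $n=m$.} From $(1-T)X=U$ we get
\[
TK-KT=\bigl([K,U]-(1-T)[K,X]\bigr)U^{-1}(1-T).
\]
Fix $m\ge2$ and take the $(n,m-1)$ entry for large $n$. On the left it is $K(n-1,m-1)-K(n,m)$. On the right it is a combination, with coefficients independent of $n$, of entries of matrices in $\rho(\frH)$ in rows $n-1,n$ and columns $m-1,m$. Hence it is a combination of the $S_{m,n-1}(\bb{k})$ whose coefficients are polynomials in $u_n$ and $u_{n-1}$. These coefficients have no pole at $t=[m]$. On the other hand, by \eqref{eq:K}, the coefficient of $S_{m,n-1}(\bb{k})$ on the left is
\[
\frac1{[n-m]}\Bigl\{r_{\bb{k}}(n-1)+\sum_jr_{(j,\bb{k})}(n-1)u_m^j-r_{\bb{k}}(n)-\sum_jr_{(\bb{k},j)}(n)u_{n-1}^j\Bigr\}.
\]
By Lemma \ref{lem:indep} the expression in braces vanishes at $n=m$. That is, for all $m\ge2$,
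\begin{equation}\label{eq:res}
r_{\bb{k}}(m)-\sum_jr_{(j,\bb{k})}(m-1)u_m^j=r_{\bb{k}}(m-1)-\sum_jr_{(\bb{k},j)}(m)u_{m-1}^j.
\end{equation}

\emph{Step 3: reduction to a diagonal matrix.} Suppose that $F\ne0$, and let $d$ be its degree in $Z$. By \eqref{eq:res}, $r_{\bb{k}}$ is constant when $\bb{k}$ has depth $d$, so that $F_{\bb{k}}(U)=r_{\bb{k}}Y$. Let $\bb{k}$ have depth $d-1$. Then \eqref{eq:res} reads $A(m)=B(m-1)$, where
\[
A(n):=r_{\bb{k}}(n)-\sum_jr_{(j,\bb{k})}u_n^j,\qquad B(n):=r_{\bb{k}}(n)-\sum_jr_{(\bb{k},j)}u_n^j.
\]
The only possible finite pole of $A(n)$ is $t=0$, and that of $B(n-1)$ is $t=1$. Hence $A$ and $B$ are polynomials in $t$. So is $A-B$, which forces $r_{(j,\bb{k})}=r_{(\bb{k},j)}$ for all $j$. Thus the constants $r_{\bb{k}}$ of depth $d$ are invariant under cyclic shifts. Put
\[
f:=\sum_{\bb{k}\text{ of depth }d}r_{\bb{k}}XU^{k_d-1}\cdots XU^{k_1-1}.
\]
Its coefficients in the basis $w_{\bb{l}}$ are again invariant under cyclic shifts, so $f$ is the first component of some $\alpha\in\calC$. This also holds for $d=0$. Replacing $K$ by $K-K_\alpha$ replaces $F$ by $F-Yf$, which has no terms of degree $\ge d$ in $Z$. By induction we may assume $F=0$, and then $K$ is diagonal.

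\emph{Step 4: diagonal matrices.} Let $K=\mathrm{diag}(\kappa_n)$. The $(n,m)$ entry of $[K,X]$ is $(\kappa_n-\kappa_m)u_m$. Let $\sum E_{ij}U^iZU^j$ be the part of $[K,X]$ of degree one in $Z$, and put $E(a,b):=\sum E_{ij}a^ib^j$. Then
\[
\kappa_n-\kappa_{n-1}=E(u_n,u_{n-1}),\qquad\kappa_n-\kappa_{n-2}=E(u_n,u_{n-2})+O(u_{n-1}).
\]
Since $u_n\to0$, we get $2E(0,0)=E(0,0)$, so $E(0,0)=0$. Using $u_nu_{n-1}=qu_{n-1}-u_n$ repeatedly, we can write $E(u_n,u_{n-1})=E_1(u_n)+E_2(u_{n-1})$ with polynomials $E_1,E_2$ without constant terms. Therefore
\[
\kappa_n=\text{const}-E_2(u_n)+\sum_{j\le n}(E_1+E_2)(u_j).
\]
The first two terms come from $\rho(\R[U])$. The last one is $K_{(0,g)}(n,n)$ for $g=-(E_1+E_2)(U)/U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
The condition is sufficient by \eqref{eq:exp}. For the converse, consider pairs $(\Theta,R')$ of the following kind. The map $\Theta$ on $\frH[[x]]$ has the form $\Theta(w)=\tau(w)\Theta(1)$ with a continuous $\R[[x]]$-algebra automorphism $\tau$, and $\Theta\equiv\mathrm{id}$ modulo $x$. The matrix $R'$ is lower triangular, and $z\circ\Theta=R'\circ z$. The vectors $(z_n(Y^i))_{n\le N}$, $i\ge0$, span $\R^N$ by Vandermonde's determinant. Hence $\Theta$ modulo $x^j$ determines $R'$ modulo $x^j$. These pairs form a group, which contains every $(\gamma\exp(D_\alpha),\rho(\gamma)R_\alpha)$.

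Suppose that $\Theta\equiv1+x^jD$ modulo $x^{j+1}$. Then $R'\equiv1+x^jK$ for some $K$, and $z\circ D=K\circ z$. Also $D(vw)=\partial(v)w+vD(w)$ for a derivation $\partial$ of $\frH$. It follows that $[K,v]z(w)=\partial(v)z(w)$ for all $w$, so $[K,v]=\partial(v)$. By Proposition \ref{prop:class} and the injectivity of $z$, there is a unique $(\alpha_j,v_j)\in\calC\times\frH$ with $D(w)=D_{\alpha_j}(w)+v_jw$.

Now let $\Theta$ be arbitrary, and assume $\Theta\equiv\gamma\exp(D_\alpha)$ modulo $x^j$. Apply the preceding paragraph to $(\gamma\exp(D_\alpha))^{-1}\Theta$. We find a unique correction $(\alpha+x^j\alpha_j,\gamma+x^jv_j)$ for which the congruence holds modulo $x^{j+1}$. By induction, $\Theta=\gamma\exp(D_\alpha)$ for a unique $(\alpha,\gamma)$, and then $R'=\rho(\gamma)R_\alpha$.

Finally, \eqref{eq:general} says that the map $\Theta\colon\sigma'(w)\beta'\mapsto\sigma(w)\beta$ and the matrix $R':=\rho(\lambda)^{-1}R\rho(\lambda')$ form such a pair, with $\tau=\sigma\sigma'^{-1}$.
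\end{proof}

\section{Counting relations among finite multiple zeta values}\label{sec:3}
In this section $q=1$, so $Z=X-Y$. We grade $\frH$ by length and identify an index $\bb{k}$ with the word $w$ such that $w_{\bb{k}}=Xw$. Codimensions may be computed over $\R$. Let $\frg$ be the span of all $L_\alpha$. Then $d_k$ is the dimension of $\frH/(\frg\frH+(1+\vee)\frH)$ in degree $k-1$. Implied constants are absolute.

\subsection{The Lie algebra of necklaces}
For $\alpha=(f,g)$, define $f',g'$ by $Xf'=fX$ and $Yg'=gY$. Then $c:=f+g$ equals $f'+g'$, and
\begin{equation}\label{eq:L}
L_\alpha(w)=(f'-g)Zw+\partial_\alpha(w)-w(Xg+Yf).
\end{equation}

\begin{lemma}\label{lem:Lie}
The space $\frg$ is a Lie algebra. Conjugation by $\vee$, and conjugation by the reversal of words, permute the $L_\alpha$ with $\alpha$ basic. They act on necklaces by interchanging the letters and by reversal, respectively. Reversal fixes $L_{(1,0)}$ and $L_{(0,1)}$.
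\end{lemma}
\begin{proof}
Put $\theta:=fX+gY=Xf'+Yg'$ and $\calT_\alpha(w):=\partial_\alpha(w)+\theta w$. For a letter $a$ we have $\partial_\alpha(a)=a\theta-aca$. Hence
\[
\calT_\alpha(a_1\cdots a_n)=\sum_{i=0}^na_1\cdots a_i\,\theta\,a_{i+1}\cdots a_n-\sum_{i=1}^na_1\cdots a_i\,c\,a_i\cdots a_n.
\]
For necklaces this is, up to normalization, the transposed coaction mentioned in the introduction. We have $\partial_\alpha(Z)=-(Xg+Yf)Z$ and $\theta-Xg-Yf=Z(f'-g)$. Therefore
\[
\calT_\alpha(ZwZ)=ZL_\alpha(w)Z,
\]
and it suffices to prove the lemma for the $\calT_\alpha$. For a necklace of length $d$, the elements $c$ and $\theta$ are the sums of the distinct factors of lengths $d$ and $d+1$ of the corresponding periodic word. For $(1,0)$ and $(0,1)$ we have $(c,\theta)=(1,X)$ and $(1,Y)$. The assertions on conjugation follow.

Let $\alpha,\beta$ be basic. Proposition \ref{prop:class}, applied to $[K_\alpha,K_\beta]$, gives $[\partial_\alpha,\partial_\beta]=\partial_\gamma+\ad v$ for some $\gamma\in\calC$ and $v\in\frH$. Here $\ad v=0$ by Lemma \ref{lem:inner}. So $[\calT_\alpha,\calT_\beta]-\calT_\gamma$ is left multiplication by an element $v'$ without constant term. We can also write $\calT_\alpha(w)=\partial'_\alpha(w)+w\theta$, where the derivation $\partial'_\alpha\colon a\mapsto\theta a-aca$ preserves $\frH X$ and $\frH Y$. This gives $\ad v'=[\partial'_\alpha,\partial'_\beta]-\partial'_\gamma$, so $v'=0$ by Lemma \ref{lem:inner}.
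\end{proof}

Let $\frg^+\subset\frg$ be the subalgebra commuting with reversal. It is stable under conjugation by $\vee$, and contains $L_{(0,Y^j)}$ for all $j\ge0$. Counting necklaces, and necklaces up to reversal, we get
\begin{equation}\label{eq:dim}
\dim\frg_{n+1}\le\frac{2^n}n+O(2^{n/2}),\qquad\dim\frg^+_{n+1}\le\frac{2^n}{2n}+O(2^{n/2}).
\end{equation}
Write $\widehat w_{\bb{k}^\vee}=Xv$ and put $v':=\exp(L_{\alpha_0})v$. Since the first component of $\alpha_0$ is zero, $\exp(D_{\alpha_0})(Xv)=Xv'$. By the proof of Theorem \ref{MT1}, the relations \eqref{eq:HIMS} are the coefficients of $v'^\vee+v=(1+\vee)v'-(v'-v)$. Hence
\begin{equation}\label{eq:incl}
\text{the relations \eqref{eq:HIMS} lie in }\frg^+\frH+(1+\vee)\frH.
\end{equation}
In particular $d_k\le d'_k$.

\subsection{The upper bound}
We shall order the words of length $n$ so that all but a proportion $O(n^{-1/2})$ of them are the largest word of some $L_\nu(w)$. Elements with distinct largest words are linearly independent, so this gives $d_{n+1}\ll2^nn^{-1/2}$.

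\subsubsection*{Strings}
Encode the word $X^{k_0}YX^{k_1}\cdots YX^{k_d}$ by the string $(k_0,\dots,k_d)$. The entries other than the first and the last are \emph{inner}. A necklace containing $Y$ is encoded by a cyclic string. The \emph{mass} of a string is $\mu(k_0,\dots,k_d):=\prod_i2^{-k_i-1}$.

Let $\nu$ be an aperiodic necklace containing $Y$. By \eqref{eq:L}, each term of $L_\nu(w)$ inserts into $w$ a word of $\nu$ together with one extra letter. The terms of $\partial_\nu(w)$ with extra letter $X$ are as follows. Choose an entry $k$ of $w$ and an entry $l$ of $\nu$, and let $v$ be the rest of $\nu$, read cyclically after $l$. Then replace
\begin{equation}\label{eq:glue}
k\longmapsto(i,\,v,\,k+l+1-i).
\end{equation}
This occurs with sign $-$ for $1\le i\le k$, from $X\mapsto-XgX$. If $k$ is not the first entry, it also occurs with sign $+$ for $1\le i\le l$, from $Y\mapsto YfX$.

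\subsubsection*{Tokens}
A \emph{token} is a string $\langle a,e,b\rangle:=(4,a,e,b,5)$, where $e\in\{0,2,3\}$ and $a,b$ are strings with entries $\ge6$. Distinct occurrences of tokens never overlap. Take pairwise distinct strings $a_1,\dots,a_r,b_1,\dots,b_r$ with entries $\ge6$, to be specified later, and put
\[
P_t:=\langle a_t,0,a_t\rangle,\quad P'_t:=\langle b_t,3,b_t\rangle,\quad B_t:=\langle a_t,2,b_t\rangle,\quad B'_t:=\langle b_t,2,a_t\rangle.
\]
In a word we count only occurrences consisting of inner entries. A \emph{site} is an occurrence of some $P_t$ or $P'_t$. A \emph{$t$-loop} is a string $B_t\,v\,B'_t$ in which $v$ avoids $B_t$, $B'_t$ and all $P_s,P'_s$ with $s\ge t$.

For a word $W$, let $\pi_0$ be its first entry, and let $\pi_t$ be the first occurrence of $P_t$ after $\pi_{t-1}$. We put $\pi_t=\infty$ if there is none. Let $m_t$ be the number of occurrences of $P_t$ before $\pi_{t-1}$. Call $W$ \emph{good} if, for some $t$, a $t$-loop occurs after $\pi_{t-1}$ and before $\pi_t$. We order the words of a given length by the following criteria, applied successively. The larger word has
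\begin{enumerate}
\item more letters $X$;
\item fewer sites;
\item more entries equal to $2$;
\item more occurrences of $B_r$, then of $B_{r-1}$, \dots, then of $B_1$;
\item larger $m_r$, then larger $m_{r-1}$, \dots, then larger $m_1$;
\item the lexicographically larger string.
\end{enumerate}

\begin{lemma}\label{lem:good}
Every good word $W$ is the largest word of some $L_\nu(w)$.
\end{lemma}
\begin{proof}
Let $B_tvB_t'$ be a loop that makes $W$ good. Replace it by $P_t$ to obtain $w$; this occurrence of $P_t$ is $\pi_t(w)$. Let $\nu$ be the cyclic string $P'_tv$. It contains $P'_t$ exactly once, so it is aperiodic. The word $W$ is the term \eqref{eq:glue} in which $k=0$ and $l=3$ are the centers of these two sites, and $i=2$. We show that every other term is smaller.

By (1), we need only consider terms with extra letter $X$. A term destroys at most one site of $w$ and at most one of $\nu$, and the terms of \eqref{eq:L} outside $\partial_\nu(w)$ destroy no site of $w$. The term $W$ destroys two sites and creates none. So by (2) we need only consider terms \eqref{eq:glue} with both $k$ and $l$ in sites.

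Compared with $w$ and $\nu$ together, such a term gains at most two entries $2$. Equality holds exactly when $\{k,l\}=\{0,3\}$ and $i=2$, and by (3) we may assume this. The two sites are then $P_s$ and $P'_{s'}$, in some order. They are replaced by $\langle a_s,2,b_{s'}\rangle$ and $\langle b_{s'},2,a_s\rangle$, and all other tokens are unchanged. Thus one $B_s$ is gained if $s=s'$, and none of $B_1,\dots,B_r$ otherwise. The only site of $\nu$ with subscript $\ge t$ is $P_t'$. By (4), the remaining competitors are the words $W'$ obtained by replacing another occurrence of $P_t$ in $w$ by the same loop.

The loop contains no $P_s$ with $s\ge t$. In passing from $w$ to $W$, the occurrences $\pi_s$ with $s<t$ stay fixed and the others can only move later. So $m_s(W)\ge m_s(w)$ for all $s$. If $W'$ uses an occurrence before $\pi_t(w)$, this occurrence lies before $\pi_{t-1}(w)$. All the $\pi_s(w)$ survive in $W'$, so each $\pi_s$ can only move earlier. Hence $m_s(W')\le m_s(w)$ for $s>t$ and $m_t(W')<m_t(w)$, and $W'<W$ by (5). If $W'$ uses an occurrence after $\pi_t(w)$, then $m_s(W')=m_s(w)$ for all $s$. At the first entry where $W'$ and $W$ differ, they have $0$ and $2$. So $W'<W$ by (5) or (6).
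\end{proof}

\subsubsection*{Most words are good}
In a uniformly random infinite word, the entries are independent and a string has probability $\mu$. We use the following fact. Let $\mathcal F$ be a non-empty set of non-empty strings whose distinct occurrences never overlap. The events that the sequence begins with $uv$, where $u$ avoids $\mathcal F$ and $v\in\mathcal F$, are disjoint, and almost surely one of them holds. Hence the strings avoiding $\mathcal F$ have total mass $1/\mu(\mathcal F)$. This is also the expected number of entries read until a member of $\mathcal F$ is completed. That member is $v$ with probability $\mu(v)/\mu(\mathcal F)$.

Put $p_t:=\mu(P_t)$, $p'_t:=\mu(P'_t)$ and $\lambda_t:=\sum_{s\ge t}p'_s$. Then $\mu(B_t)=\mu(B'_t)=(p_tp'_t/2)^{1/2}$. By the fact above, the total mass of the $t$-loops is
\[
\beta_t=\frac{p_tp'_t}{2\Lambda_t},\qquad\Lambda_t:=\lambda_t+\sum_{s\ge t}p_s+(2p_tp'_t)^{1/2}.
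\]
After the first entry, we run trials $t=1,\dots,r$ in turn. Trial $t$ reads new entries until a $t$-loop or $P_t$ is completed. In the first case we stop with success, and in the second the trial fails. Occurrences of $t$-loops and of $P_t$ never overlap. So trial $t$, once started, fails with probability $p_t/(p_t+\beta_t)$ and has expected duration at most $1/p_t$.

We now choose the tokens. Take $J\ge1$ with $4^J\asymp n$. Divide the trials into consecutive levels $j=1,\dots,J$, with $\ell_j:=\min(j,J+1-j)^2$ trials in level $j$. For $t$ in level $j$ we require
\[
-\log_2\mu(a_t)=h_0+j+\lceil\log_2\ell_j\rceil,\qquad-\log_2\mu(b_t)=h_0+j+\lceil\tfrac12\log_2\ell_j\rceil.
\]
A given mass $2^{-h}$ is requested at most $2h^3$ times, while the number of strings with entries $\ge6$ and mass $2^{-h}$ grows exponentially in $h$. So distinct strings exist if the absolute constant $h_0$ is large enough. For $t$ in level $j$ we obtain
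\[
p_t\asymp\frac{4^{-j}}{\ell_j^2},\qquad p'_t\asymp\frac{4^{-j}}{\ell_j},\qquad\lambda_t\asymp4^{-j},\qquad\lambda_t\le\Lambda_t\le\lambda_t\bigl(1+O(\ell_j^{-1})\bigr).
\]
For the third estimate we used $\ell_J=1$, and for the fourth $\ell_j\le(1+i)^2\ell_{j+i}$. Thus, for $t<r$,
\[
\log\Bigl(1+\frac{\beta_t}{p_t}\Bigr)=\frac{p'_t}{2\lambda_t}+O(\ell_j^{-2})=\frac12\log\frac{\lambda_t}{\lambda_{t+1}}+O(\ell_j^{-2}).
\]
The errors add up to $O(\sum_j\ell_j^{-1})=O(1)$. Hence trial $t$ is started with probability $\asymp(\lambda_t/\lambda_1)^{1/2}\asymp2^{-j}$. In particular, all trials fail with probability $O(2^{-J})$. The expected total duration is $\ll\sum_j\ell_j^32^j\ll2^J$. By Markov's inequality, the duration exceeds $n/4$ with probability $O(2^J/n)$. Apart from an exponentially small probability, the first $n$ letters contain at least $n/4$ inner entries.

So the word formed by the first $n$ letters fails to be good with probability $O(2^{-J}+2^J/n)=O(n^{-1/2})$. Together with Lemma \ref{lem:good}, this proves the upper bound in Theorem \ref{MT3}.

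\subsection{The lower bounds}
The lower bounds come from the Poincar\'e--Birkhoff--Witt (PBW) theorem. The following lemma is needed to take duality into account. The \emph{balance} of a word is its number of $X$'s minus its number of $Y$'s. Let $\calN\subset\frH$ be the $\frg$-submodule generated by the words of balance $\le0$.

\begin{lemma}\label{lem:N}
For large $M$ we have $\sum_{n\le M}2^{-n}\dim(\frH/\calN)_n\gg M$.
\end{lemma}
\begin{proof}
By monotonicity we may take $M=A2^J$, where $J$ is large and $A$ is an integer constant chosen below. We work in degrees $\le M$. Put $\eta:=2^{-J/2}\le1/10$. Give an object of degree $n$ and balance $b$ the weight $\omega:=e^{\eta b}/(2\cosh\eta)^n$. The words of each length then have total weight $1$.

Order the words of each length so that larger balance means a larger word. Let $\Omega$ be the total weight of the words that occur as the largest word of a homogeneous element of $\calN$. If $\calN$ is spanned by elements of degree $n_i$ involving only balances $\le b_i$, then $\Omega$ is at most the total weight of the pairs $(n_i,b_i)$. Indeed, Gaussian elimination only lowers largest words.

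For $\alpha$ basic, define the balance of $L_\alpha$ to be that of the words in $f+g$, plus one. Then $L_\alpha$ raises balances by at most this amount. We extend the balance $b(\cdot)$ additively to monomials in the $L_\alpha$. Let $\eta\le\xi\le1/5$. For $L_\alpha$ of degree $n+1$ we have $\omega(L_\alpha)e^{(\xi-\eta)b(L_\alpha)}<0.62^{n+1}$, so the squares of these numbers have a bounded sum over all $\alpha$. Separating aperiodic and periodic necklaces gives, for $n\ge1$,
\[
\sum_{\deg L_\alpha=n+1}\omega(L_\alpha)e^{(\xi-\eta)b(L_\alpha)}\le\frac2{3n}\Bigl(\frac{\cosh\xi}{\cosh\eta}\Bigr)^n+O(0.9^n).
\]
The corresponding sum over PBW monomials is a product of geometric series. We draw two consequences.
\begin{itemize}
\item[(a)] Take $\xi=\eta$. For $j\le J$, the PBW monomials whose factors have degrees in $[2^j,M]$ have total weight $\ll(M/2^j)^{2/3}$.
\item[(b)] For $j<J$, let $\Pi_j$ be the set of PBW monomials whose factors have degrees in $[2^j,2^{j+1})$. Take $\xi=\eta+2^{-j/2}/10$. Since $(\cosh\xi)^n\ll1$ for $n<2^{j+1}$, we get $\sum_{u\in\Pi_j}\omega(u)e^{(\xi-\eta)b(u)}\ll1$. So the $u\in\Pi_j$ with $b(u)>\delta_j:=10(J-j)2^{j/2}$ have total weight $\ll e^{-(J-j)}$.
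\end{itemize}
Put $\tau_j:=\sum_{i<j}\delta_i$. Then $\tau_J\ll1/\eta$, so the words of balance $\le\tau_J$ have total weight at most $e^{\eta\tau_J}\sum_n(\cosh\eta)^{-n}\ll2^J$.

By the PBW theorem, $\calN$ is spanned by applying elements of $\Pi_0,\Pi_1,\dots$, in this order, to words of balance $\le0$. If $u\in\Pi_j$ has $b(u)\le\delta_j$, it maps words of balance $\le\tau_j$ to combinations of words of balance $\le\tau_{j+1}$. By induction on $j$, the space $\calN$ is therefore spanned by two kinds of elements. The first kind is $u'uw$, where $j<J$, $w$ is a word of balance $\le\tau_j$, $u\in\Pi_j$ has $b(u)>\delta_j$, and $u'$ is a PBW monomial with factors of degree $\ge2^{j+1}$. The second kind is $u'w$, where $w$ has balance $\le\tau_J$ and the factors of $u'$ have degree $\ge2^J$. By (a) and (b),
\[
\Omega\ll2^J\sum_{j\le J}e^{-(J-j)}(M/2^j)^{2/3}\ll A^{2/3}2^J.
\]
Fix $A$ so large that $\Omega\le M/2$. The words that are not largest words of $\calN$ form a basis $\mathcal B$ of $\frH/\calN$ in degrees $\le M$, and have total weight at least $M/2$. By the Cauchy--Schwarz inequality,
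\[
\frac{M^2}4\le\sum_{W\in\mathcal B}2^{-\deg W}\cdot\sum_{n\le M}\Bigl(\frac{\cosh2\eta}{\cosh^2\eta}\Bigr)^n\le(M+1)e^{2A}\sum_{W\in\mathcal B}2^{-\deg W}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{MT3}]
Let $(\frs,\varepsilon)$ be $(\frg,1/2)$ or $(\frg^+,1/4)$, and put $V:=\frH/(\calN+\frs\frH)$. A graded lift of $V$ generates $\frH/\calN$ as an $\frs$-module. The PBW theorem gives
\[
\sum_{n\le M}2^{-n}\dim(\frH/\calN)_n\le\prod_{n=1}^M(1-2^{-n})^{-\dim\frs_n}\sum_{n\le M}2^{-n}\dim V_n.
\]
The product is $O(M^\varepsilon)$ by \eqref{eq:dim}. So Lemma \ref{lem:N} yields $\sum_{n\le M}2^{-n}\dim V_n\gg M^{1-\varepsilon}$.

Let $\psi$ be a linear form on $V_n$, regarded as a form on $\frH_n$. Then $\psi-\psi\circ\vee$ vanishes on $\frs\frH+(1+\vee)\frH$, because $\frs\frH$ is stable under $\vee$. Since $\psi$ vanishes on words of balance $\le0$, the form $\psi-\psi\circ\vee$ agrees with $\psi$ on words of positive balance, and so determines $\psi$. Hence $\dim V_n$ is at most the dimension of $\frH/(\frs\frH+(1+\vee)\frH)$ in degree $n$. For $\frs=\frg$ this dimension is $d_{n+1}$. For $\frs=\frg^+$ it is at most $d'_{n+1}$, by \eqref{eq:incl}. Both lower bounds follow.
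\end{proof}

\begin{thebibliography}{99}
\bibitem{ANR} A. Alekseev, F. Naef, M. Ren, \emph{Poisson brackets and coaction maps of regularized holonomies of the KZ equation}, arXiv:2409.08894.
\bibitem{B} D. M. Bradley, \emph{Duality for finite multiple harmonic $q$-series}, Discrete Math. \textbf{300} (2005), 44--56.
\bibitem{HIMS} M. Hirose, K. Imatomi, H. Murahara, S. Saito, \emph{Ohno-type relations for classical and finite multiple zeta-star values}, Kyushu J. Math. \textbf{75} (2021).
\bibitem{HMM} M. Hirose, H. Murahara, T. Murakami, \emph{A cyclic analogue of multiple zeta values}, arXiv:1806.10888.
\bibitem{H} M. E. Hoffman, \emph{Quasi-symmetric functions and mod $p$ multiple harmonic sums}, Kyushu J. Math. \textbf{69} (2015), 345--366.
\bibitem{HO} M. E. Hoffman, Y. Ohno, \emph{Relations of multiple zeta values and their algebraic expression}, J. Algebra \textbf{262} (2003), 332--347.
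\bibitem{IKZ} K. Ihara, M. Kaneko, D. Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.
\bibitem{KM} H. Kawamura, T. Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.
\bibitem{Mas} G. Massuyeau, \emph{Formal descriptions of Turaev's loop operations}, Quantum Topol. \textbf{9} (2018), 39--117.
\bibitem{M1} H. Murahara, \emph{Derivation relations for finite multiple zeta values}, arXiv:1512.08696.
\bibitem{M2} H. Murahara, \emph{On a generalization of the cyclic sum formula for finite multiple zeta and zeta-star values}, arXiv:2004.00840.
\bibitem{MO} H. Murahara, T. Onozuka, \emph{Derivation relation for finite multiple zeta values in $\widehat{\calA}$}, arXiv:1809.02752.
\bibitem{O} Y. Ohno, \emph{A generalization of the duality and sum formulas on the multiple zeta values}, J. Number Theory \textbf{74} (1999), 39--43.
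\bibitem{OSS} M. Ono, K. Sakurada, S. Seki, \emph{A note on $\mathcal F_n$-multiple zeta values}, arXiv:2103.03470.
\bibitem{Oy} K. Oyama, \emph{Ohno-type relation for finite multiple zeta values}, arXiv:1506.00833.
\bibitem{Sch} T. Schedler, \emph{A Hopf algebra quantizing a necklace Lie algebra canonically associated to a quiver}, Int. Math. Res. Not. (2005), 725--760.
\bibitem{S} S. Seki, \emph{A proof of Hirose's duality conjecture}, arXiv:2609.40213.
\bibitem{SY} S. Seki, S. Yamamoto, \emph{Ohno-type identities for multiple harmonic sums}, J. Math. Soc. Japan \textbf{72} (2020), 673--686; arXiv:1806.04785.
\bibitem{T} Y. Takeyama, \emph{Derivations on the algebra of multiple harmonic $q$-series and their applications}, arXiv:1806.04837.
\bibitem{TT} Y. Takeyama, K. Tasaka, \emph{Supercongruences of multiple harmonic $q$-sums and generalized finite/symmetric multiple zeta values}, arXiv:2012.07067.
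\bibitem{VdB} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5711--5769.
\bibitem{Sand} \emph{The sandwiched cyclic sum formula and iterated integrals on loops}, preprint, arXiv:2612.37419.
\end{thebibliography}

\end{document}
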